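\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\meet}{\land}
\newcommand{\join}{\lor}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sStr}{sStr}
\DeclareMathOperator{\VC}{VC}

\title{Equality in the Sauer--Shelah--Perles Lemma for Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a lattice with nonvanishing M\"obius function, every family $F$ shatters at least $|F|$ elements. We define strong shattering in lattices and prove that equality holds exactly when every shattered element is strongly shattered. For these lattices, this answers a question of Cambie, Chornomaz, Dvir, Filmus and Moran. We then determine all cases of equality in a class that includes every finite subspace lattice. In particular, we list all largest families of subspaces of a given VC dimension, and we characterize extremal families of subspaces by excluded minors of rank~$2$. We also prove the SSP=RC conjecture for families of VC dimension at most~$2$ in ranked lattices.
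\end{abstract}

\section{Introduction} \label{sec:introduction}

The Sauer--Shelah--Perles lemma~\cite{VC71,Sauer72,Shelah72} bounds the size of a set system in terms of its VC dimension. It is a consequence of the \emph{sandwich theorem}~\cite{Pajor85,BR95,BCDK06}: every $F \subseteq \{0,1\}^n$ satisfies
\begin{equation} \label{eq:sandwich}
 |\sStr(F)| \leq |F| \leq |\Str(F)|.
\end{equation}
Here $\Str(F)$ consists of the sets of coordinates shattered by $F$, and $\sStr(F)$ of those that are \emph{strongly shattered}, meaning that they are the free coordinates of a subcube contained in $F$. If either inequality in~\eqref{eq:sandwich} is tight then so is the other~\cite{BR95,BCDK06}. The families for which this happens are called shattering-extremal, ample, or lopsided. They arise in convex geometry~\cite{Lawrence83} and in learning theory~\cite{MW16}, and their theory was recently extended to Cartesian products of finite sets~\cite{CM26}. In this paper we develop it for lattices.

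\paragraph{Shattering in lattices.}
Let $L$ be a finite lattice with minimal element $0$ and maximal element $e$. A family $F \subseteq L$ \emph{shatters} $s \in L$ if every $t \leq s$ has the form $u \meet s$ with $u \in F$. We write $\Str(F)$ for the set of shattered elements. When $L$ is ranked, $\VC(F)$ is the largest rank that occurs in $\Str(F)$.

\begin{theorem}[Babai and Frankl~\cite{BF92}; see~\cite{CCDFM20}] \label{thm:BF}
Suppose that $L$ has nonvanishing M\"obius function, that is, $\mu(x,y) \neq 0$ whenever $x \leq y$. Then $|F| \leq |\Str(F)|$ for all $F \subseteq L$.
\end{theorem}

The motivating example is the lattice of subspaces of $\FF_q^n$. We call $F$ \emph{extremal} if $|F| = |\Str(F)|$.

Cambie, Chornomaz, Dvir, Filmus and Moran~\cite{CCDFM20} posed two kinds of problems about Theorem~\ref{thm:BF}. The first concerns its scope: their \emph{SSP=RC conjecture} says that the inequality holds in every relatively complemented (RC) lattice. The second concerns the cases of equality. They asked whether strong shattering makes sense in lattices, whether the two notions of extremality then agree, what the extremal families of small VC dimension are, and whether extremality can be characterized by forbidden projections. Our main results address the second group of problems. On the conjecture we make partial progress, and it remains open.

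\subsection{Strong Shattering}

\begin{definition}
A family $F \subseteq L$ \emph{strongly shatters} $s \in L$ if there is $w \geq s$ such that $F$ contains every $u \in L$ with $u \join s = w$. We write $\sStr(F)$ for the set of strongly shattered elements.
\end{definition}

In a Boolean lattice this is the usual notion. The inclusion $\sStr(F) \subseteq \Str(F)$ holds for all $F$ precisely when $L$ is relatively complemented (Lemma~\ref{lem:inclusion}).

\begin{theorem} \label{thm:sandwich}
Let $L$ have nonvanishing M\"obius function. Every $F \subseteq L$ satisfies~\eqref{eq:sandwich}, and the following are equivalent:
\begin{enumerate}
\item[(i)] $|F| = |\Str(F)|$;
\item[(ii)] $|F| = |\sStr(F)|$;
\item[(iii)] $\Str(F) = \sStr(F)$;
\item[(iv)] $L \setminus F$ is extremal in the dual lattice $L^\op$.
\end{enumerate}
\end{theorem}

The theorem lets us carry over the standard operations on extremal classes. The \emph{restriction}, \emph{projection} and \emph{reduction} of $F$ are the families
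\[
 F \cap [a,b], \qquad F \meet b = \{u \meet b : u \in F\}, \qquad
 F/a = \{ v \geq a : \text{every } u \text{ with } u \join a = v \text{ is in } F \},
\]
in the lattices $[a,b]$, $[0,b]$ and $[a,e]$, respectively. A \emph{minor} of $F$ is the result of a sequence of these operations. Its \emph{rank} is the rank of the interval in which it lives, and it is \emph{proper} if that interval is not $L$.

\begin{theorem} \label{thm:minors}
In a lattice with nonvanishing M\"obius function, every minor of an extremal family is extremal.
\end{theorem}

\subsection{A Classification of Extremal Families}

No explicit description of the extremal families of a Boolean lattice is known. For subspace lattices we can list them all. The reason is that a projective line has more than two points.

Call a ranked lattice \emph{thick} if every interval of rank $2$ has at least three middle elements, and every interval of rank at least $3$ remains connected after its endpoints are removed. The second condition holds automatically in geometric lattices. Thus the subspaces of $\FF_q^n$ form a thick lattice for every $q$, and the affine flats do so for $q \geq 3$.

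\begin{definition} \label{def:flip}
Let $S \subseteq L$ be downward-closed. An interval $I = [y,x]$ of rank $\ell \geq 1$ is \emph{flippable} for $S$ if there is $j \in \{0,\ldots,\ell-1\}$ such that
\begin{enumerate}
\item[(F1)] $S \cap [y,e] = \{u \in I : r(u) - r(y) \leq j\}$;
\item[(F2)] $[0,x] \setminus S = \{u \in I : r(u) - r(y) > j\}$;
\item[(F3)] $j \in \{0,\ell-1\}$, or $I$ is modular.
\end{enumerate}
To \emph{flip} $I$ is to replace the bottom $j+1$ levels of $I$ by its top $j+1$ levels. Intervals $[y_1,x_1],\ldots,[y_m,x_m]$ are \emph{independent} if $y_i \not\leq x_k$ whenever $i \neq k$.
\end{definition}

\begin{theorem} \label{thm:classification}
Let $L$ be a thick lattice with nonvanishing M\"obius function. A family $F \subseteq L$ is extremal if and only if it is obtained from a downward-closed family $S$ by flipping a (possibly empty) collection of independent flippable intervals. In this case $S = \Str(F)$.
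\end{theorem}

In particular, we obtain all cases of equality in the $q$-analog of the Sauer--Shelah--Perles lemma.

\begin{corollary} \label{cor:maximum}
Let $1 \leq d \leq n-2$. The families of subspaces of $\FF_q^n$ with VC dimension at most $d$ and size $\sum_{i \leq d} \sqbinom{n}{i}_q$ are exactly the following:
\begin{enumerate}
\item[(a)] the family of all subspaces of codimension at most $d$;
\item[(b)] the families $\bigl(\{U : \dim U \leq d\} \setminus \{Y_1,\ldots,Y_m\}\bigr) \cup \{X_1,\ldots,X_m\}$, where $m \geq 0$, $\dim Y_i = d$, $\dim X_i = d+1$, and $Y_i \subset X_k$ if and only if $i = k$.
\end{enumerate}
\end{corollary}

So with a single exception, the largest families correspond to induced matchings between two consecutive levels. For $d = 1$ these are induced point--line matchings, which are closely related to Nikodym sets~\cite{HPVZ26}.

The same proof shows that all obstructions to extremality for subspaces can be seen on a projective line.

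\begin{theorem} \label{thm:excluded}
A family of subspaces of $\FF_q^n$ is extremal if and only if each of its minors of rank $2$ is downward-closed, a singleton, or the complement of a singleton.
\end{theorem}

\subsection{Towards the SSP=RC Conjecture}

The conjectured inequality was proved in~\cite{CCDFM20} when $\mu$ vanishes only on $[0,e]$, and when there is only one minimal non-shattered element. Chornomaz~\cite{Chornomaz22} extended the latter result to three minimal non-shattered elements. We show that in a ranked lattice only the short intervals matter.

\begin{theorem} \label{thm:low}
Let $L$ be a ranked RC lattice, let $d \geq 1$, and suppose that $\mu$ is nonzero on all intervals of rank at most $d$. Every $F \subseteq L$ with $\VC(F) \leq d$ satisfies
\[
 |F| \leq |\Str(F)| + \bigl|\{z \in L : r(z) = d+1,\ \mu(0,z) = 0\}\bigr|.
\]
In particular, the following hold in every ranked RC lattice. If $\VC(F) \leq 2$ then $|F| \leq |\Str(F)|$. If $\VC(F) = 3$ then $|F|$ is at most the number of elements of rank at most $4$.
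\end{theorem}

\paragraph{On the proofs.}
We start from the spanning set used by Babai and Frankl. (Moran and Rashtchian~\cite{MR16} gave a linear-algebraic proof of~\eqref{eq:sandwich} in the Boolean case.) For an extremal family this set is a basis, and we find the witnesses for strong shattering inside the supports of the dual basis. Theorems~\ref{thm:sandwich} and~\ref{thm:minors} then allow an induction on rank, which gives the classification. The modularity condition~(F3) extends the equality case of the Dowling--Wilson inequality for geometric lattices~\cite{DW75}.

\section{Preliminaries} \label{sec:preliminaries}

\paragraph{Lattices.}
All lattices are finite. We write $x \lessdot y$ if $y$ covers $x$. An \emph{atom} covers $0$, and a \emph{coatom} is covered by $e$. A lattice is \emph{ranked} if there is a function $r$ with $r(0) = 0$ and $r(y) = r(x)+1$ whenever $x \lessdot y$. The rank of an interval $[x,y]$ is $r(y)-r(x)$. A poset is \emph{connected} if its comparability graph is.

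\paragraph{Relatively complemented lattices.}
A lattice is RC if for all $y \leq x \leq z$ there is $u$ with $u \meet x = y$ and $u \join x = z$. Such a $u$ is a \emph{complement} of $x$ in $[y,z]$. In an RC lattice every element is a join of atoms and a meet of coatoms. Bj\"orner~\cite{Bjorner81} showed that a lattice is RC if and only if it has no three-element interval. Since $\mu$ vanishes on such an interval, lattices with nonvanishing M\"obius function are RC.

\begin{lemma} \label{lem:cut}
If $y \leq x \leq z$ in a ranked RC lattice, then there is $u \leq z$ with $u \meet x = y$ and $r(z) - r(u) = r(x) - r(y)$.
\end{lemma}
\begin{proof}
Take a chain $x = x_0 \gtrdot \cdots \gtrdot x_k = y$ and put $u_0 = z$. Given $u_i$ with $u_i \meet x = x_i$, let $c$ be a complement of $x_i$ in $[x_{i+1},u_i]$. Then $c < u_i$, so we can choose $u_{i+1}$ with $c \leq u_{i+1} \lessdot u_i$. We have $x_i \not\leq u_{i+1}$ because $c \join x_i = u_i$. Hence $u_{i+1} \meet x = x_{i+1}$. Take $u = u_k$.
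\end{proof}

\paragraph{Geometric lattices.}
A lattice is \emph{geometric} if every element is a join of atoms and $v \lessdot v \join a$ for every element $v$ and atom $a \not\leq v$. Geometric lattices, and hence their duals, have nonvanishing M\"obius function~\cite{Rota64}. A ranked lattice is \emph{modular} if $r(x \meet y) + r(x \join y) = r(x) + r(y)$ for all $x,y$. We use two standard facts~\cite{Birkhoff67}. If $L$ and $L^\op$ are both geometric then $L$ is modular. A complemented modular lattice of rank $n$ has equally many elements of rank $i$ and of rank $n-i$.

\paragraph{The functions $\chi_t$.}
Let $\chi_t(u) = 1$ if $t \leq u$, and $\chi_t(u) = 0$ otherwise. These functions satisfy $\chi_s \chi_t = \chi_{s \join t}$, and by triangularity they form a basis of $\QQ^L$. For $y \leq z$, the defining recursion of $\mu$ gives
\begin{equation} \label{eq:fiber}
 \sum_{y \leq t \leq z} \mu(y,t) \chi_t(u) = \begin{cases} 1 & \text{if } u \meet z = y, \\ 0 & \text{otherwise.} \end{cases}
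\end{equation}
Call $z$ \emph{essential} for $F$ if $\chi_z|_F$ is not a linear combination of the functions $\chi_t|_F$ with $t < z$. The following lemma is the argument of~\cite{BF92,CCDFM20}.

\begin{lemma} \label{lem:span}
Let $F \subseteq L$ and $z \in L$.
\begin{enumerate}
\item[(a)] $\chi_z|_F$ is a linear combination of the functions $\chi_t|_F$ with $t \leq z$ essential. Consequently there are at least $|F|$ essential elements.
\item[(b)] If $z$ is essential, then $F \meet z$ contains every $y \leq z$ with $\mu(y,z) \neq 0$.
\item[(c)] If $L$ has nonvanishing M\"obius function, then $\chi_z|_F$ is a linear combination of the functions $\chi_s|_F$ with $s \in \Str(F)$ and $s \leq z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction on $z$, since the functions $\chi_z|_F$ span $\QQ^F$. If $y \notin F \meet z$ then the sum in~\eqref{eq:fiber} vanishes on $F$. When $\mu(y,z) \neq 0$ we can solve for $\chi_z|_F$, which proves (b). Part (c) combines the two.
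\end{proof}

Thus, when $\mu$ is nonvanishing, the functions $\chi_s|_F$ with $s \in \Str(F)$ span $\QQ^F$, and $F$ is extremal if and only if they are linearly independent.

\section{Strong shattering in lattices} \label{sec:strong}

\subsection{Duality}

Write $F^*$ for $L \setminus F$, regarded as a family in $L^\op$. It shatters $s$ when every $w \geq s$ equals $u \join s$ for some $u \notin F$, where the order and join are those of $L$. Therefore
\begin{equation} \label{eq:dual}
 \Str(F^*) = L \setminus \sStr(F), \qquad \sStr(F^*) = L \setminus \Str(F).
\end{equation}
Similarly, $[a,e] \setminus (F/a) = \{u \join a : u \notin F\}$. So passing from $F$ to $F^*$ exchanges projections with reductions, and takes restrictions to restrictions.

\begin{lemma} \label{lem:inclusion}
A lattice $L$ is RC if and only if $\sStr(F) \subseteq \Str(F)$ for every $F \subseteq L$.
\end{lemma}
\begin{proof}
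The inclusion holds for all $F$ if and only if $\{u : u \join s = w\}$ shatters $s$ whenever $s \leq w$. This says that $s$ has a complement in $[t,w]$ for every $t \leq s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sandwich}}

Theorem~\ref{thm:BF} applies to $L^\op$ as well as to $L$. By~\eqref{eq:dual},
\[
 |\sStr(F)| = |L| - |\Str(F^*)| \leq |L| - |F^*| = |F|.
\]
This proves~\eqref{eq:sandwich} and the equivalence of (ii) and (iv). By~\eqref{eq:sandwich}, (iii) implies (i) and (ii).

We now show that (i) implies (iii). Let $F$ be extremal and fix $s \in \Str(F)$. For $c\colon L \to \QQ$ put
\[
 \hat c(t) = \sum_{u \in L} c(u) \chi_t(u) = \sum_{u \geq t} c(u).
\]
The functions $\chi_t|_F$ with $t \in \Str(F)$ form a basis of $\QQ^F$. Hence there is a function $c$, supported on $F$, with $\hat c(s) = 1$ and $\hat c(t) = 0$ for all other $t \in \Str(F)$. If $t \in L$ and $t \not\geq s$, then the expansion of $\chi_t|_F$ given by Lemma~\ref{lem:span}(c) does not involve $\chi_s$, and so $\hat c(t) = 0$. Thus $\hat c$ is supported on $[s,e]$.

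Let $w$ be maximal with $\hat c(w) \neq 0$, and suppose that $u \join s = w$. Any $t \geq u$ with $\hat c(t) \neq 0$ satisfies $t \geq u \join s = w$, and so $t = w$. M\"obius inversion gives
\[
 c(u) = \sum_{t \geq u} \mu(u,t) \hat c(t) = \mu(u,w) \hat c(w) \neq 0.
\]
Hence $u \in F$. This shows that $\Str(F) \subseteq \sStr(F)$, and Lemma~\ref{lem:inclusion} gives (iii).

Finally, if (iv) holds then the same argument shows that $\Str(F^*) = \sStr(F^*)$. By~\eqref{eq:dual}, this is (iii). \qed

\subsection{Proof of Theorem~\ref{thm:minors}}

Let $F$ be extremal. By Theorem~\ref{thm:sandwich} and duality, it is enough to treat projections and restrictions to intervals of the form $[a,e]$.

For $s \leq b$ we have $u \meet s = (u \meet b) \meet s$ and $\chi_s(u) = \chi_s(u \meet b)$. So $F \meet b$ shatters exactly the elements $s \in \Str(F) \cap [0,b]$, and the corresponding functions $\chi_s$ remain independent on $F \meet b$. Hence $F \meet b$ is extremal.

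Now let $G = F \cap [a,e]$, and suppose that $G$ is not extremal in $[a,e]$. Then there is a linear dependency on $G$ among the functions $\chi_z$, where $z$ ranges over the elements shattered by $G$ in $[a,e]$. These functions vanish outside $[a,e]$, so the dependency holds on all of $F$. Choosing a maximal $z$ that occurs in it, we can write
\[
 \chi_z = \sum_{z' \geq a,\ z' \not\geq z} \alpha_{z'} \chi_{z'} \quad \text{on } F.
\]
Let $\chi_z|_F = \sum_{s \in \Str(F)} \beta_s \chi_s|_F$. This expansion is unique, and Lemma~\ref{lem:span}(c) applies to both sides of the last display. So if $\beta_s \neq 0$ then $s \leq z \meet z'$ for one of the elements $z'$, and therefore $s \join a < z$. Multiplying the expansion by $\chi_a$ gives
\[
 \chi_z = \sum_{a \leq t < z} \gamma_t \chi_t \quad \text{on } G.
\]
The values of both sides at $u$ depend only on $u \meet z$. Since $G$ shatters $z$ in $[a,e]$, the identity holds on all of $[a,z]$. This contradicts the independence of the functions $\chi_t$, $t \in [a,z]$, on that interval. \qed

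\section{Extremal families in thick lattices} \label{sec:thick}

\subsection{Families of top levels}

We first show that the top levels of a lattice have small VC dimension only in special circumstances. The lemma makes no assumption on $\mu$, and we will use it again in Section~\ref{sec:conjecture}.

\begin{lemma} \label{lem:rigid}
Let $L$ be a ranked RC lattice of rank $n$, and let $1 \leq d \leq n-2$. If $\{u : r(u) \geq n-d\}$ has VC dimension at most $d$, then $L^\op$ is geometric.
\end{lemma}
\begin{proof}
Let $r(x) = d+1$. By Lemma~\ref{lem:cut}, every nonzero $y \leq x$ equals $u \meet x$ for some $u$ of rank at least $n-d$. Since $x$ is not shattered, this fails for $y = 0$. Therefore
\begin{equation} \label{eq:meets}
 u \meet x \neq 0 \quad \text{whenever } r(u) \geq n-d \text{ and } r(x) \geq d+1.
\end{equation}
From now on we use only~\eqref{eq:meets}. It is unchanged when $d$ is replaced by $n-1-d$, so we may assume that $n \geq 2d+1$. We must show that $r(v \meet h) \geq r(v)-1$ for every element $v$ and every coatom $h$. Suppose that $w = v \meet h$ has rank at most $r(v)-2$.

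First let $r(v) \geq d+1$. Choose $w' \leq w$ of rank $\min(r(w),d-1)$. Lemma~\ref{lem:cut} gives $x \leq v$ with $x \meet h = x \meet w = w'$ and $r(x) = r(v) - r(w) + r(w') \geq d+1$. It also gives $u \leq h$ with $u \meet w' = 0$ and $r(u) = n-1-r(w') \geq n-d$. Then $u \meet x = 0$, contrary to~\eqref{eq:meets}.

Since $n \geq 2d+1$, the case just treated shows that a meet of at most $d$ coatoms has rank at least $n-d$. Now let $r(v) \leq d$, and choose $x \geq v$ of rank $d+1$. By Lemma~\ref{lem:cut}, whenever $t' \lessdot t$ there is a coatom $g$ with $t \meet g = t'$. So we can descend from $x$ to $v$ by taking meets with $d+1-r(v)$ coatoms, then to $w$ using $h$, and then to $0$ using $r(w)$ further coatoms. The total is at most $d$. The meet $u$ of these coatoms satisfies $r(u) \geq n-d$ and $u \meet x = 0$, again contrary to~\eqref{eq:meets}.
\end{proof}

\begin{corollary} \label{cor:modular}
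Let $L$ be a ranked lattice of rank $n$ with nonvanishing M\"obius function, and let $1 \leq j \leq n-2$. If $F = \{u : r(u) \geq n-j\}$ is extremal, then $L$ is modular.
\end{corollary}
\begin{proof}
If $r(s) > j$ and $w \geq s$, then the dual of Lemma~\ref{lem:cut} gives $u$ with $u \join s = w$ and $r(u) = r(w) - r(s) < n-j$. So $s \notin \sStr(F)$, and $\VC(F) \leq j$ by Theorem~\ref{thm:sandwich}. By Lemma~\ref{lem:rigid}, $L^\op$ is geometric. The family $F^*$ is extremal and has the same form, with $n-1-j$ in place of $j$. Hence $L$ is geometric too.
\end{proof}

\subsection{The induction}

Let $L$ be thick of rank $2$, with $k \geq 3$ atoms, and let $2 \leq |F| < |L|$. If $e \notin F$ then $\Str(F) = F \cup \{0\}$. If $e \in F$ then $\Str(F) = L \setminus \{e\}$, unless $F$ consists of $e$ and an atom, in which case $|\Str(F)| = k > |F|$. Hence:

\begin{lemma} \label{lem:rank2}
In a thick lattice of rank $2$, the extremal families are the downward-closed families, the singletons and the complements of singletons. In a lattice of rank at most $1$, every family is extremal.
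\end{lemma}

The next lemma is the main step of the classification. Its second hypothesis is needed for Theorem~\ref{thm:excluded}.

\begin{lemma} \label{lem:main}
Let $L$ be a thick lattice of rank $n$ with nonvanishing M\"obius function, and let $F \subseteq L$. Suppose either that $F$ is extremal, or that $L$ is modular, $n \geq 3$, and all proper minors of $F$ are extremal. Then:
\begin{enumerate}
\item[(A)] if $0 \notin F$ and $F \neq \emptyset$, then $F$ has a greatest element;
\item[(A$^*$)] if $e \in F$ and $F \neq L$, then $L \setminus F$ has a least element;
\item[(B)] if $0 \notin F$ and $e \in F$, then $F = \{u : r(u) \geq k\}$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. The cases $n \leq 2$ follow from Lemma~\ref{lem:rank2}, so let $n \geq 3$. Under either hypothesis the proper minors of $F$ are extremal (Theorem~\ref{thm:minors}), and so they have all three properties. Both hypotheses are preserved on passing to $F^*$, and (A$^*$) for $F$ is (A) for $F^*$. It remains to prove (A) and (B), and we assume that $0 \notin F$. Property (B) for restrictions gives:
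\begin{equation} \label{eq:filled}
 \text{if } a,f \in F,\ a \text{ is an atom and } a < f < e, \text{ then } [0,f] \setminus \{0\} \subseteq F.
\end{equation}

\smallskip\noindent\emph{Proof of (A).}
Suppose that the maximal members of $F$ are $f_1,\ldots,f_m$, with $m \geq 2$. We claim that $f_i \meet f_k = 0$ for $i \neq k$. Otherwise some atom $a$ lies strictly below both. Let $G = F \cap [a,e]$ if $a \notin F$, and let $G = F/a$ if $a \in F$. In both cases $G \subseteq F$, $a \notin G$, and $f_i,f_k \in G$; in the second case this follows from $0 \notin F$ and~\eqref{eq:filled}. By (A), $G$ has a greatest element, which contradicts the maximality of $f_i$ and $f_k$. This proves the claim, and so the sets $F_i = F \cap [0,f_i]$ partition $F$.

Suppose that $F$ is extremal. If $s \leq w$ and $\{u : u \join s = w\} \subseteq F$, then this set has greatest element $w$, and so lies in a single $F_i$. Thus $\sStr(F) = \bigcup_i \sStr(F_i)$, where all families are taken in $L$. Each $\sStr(F_i)$ contains $0$, so~\eqref{eq:sandwich} gives
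\[
 |\sStr(F)| \leq \sum_i |F_i| - (m-1) < |F|.
\]
This contradicts Theorem~\ref{thm:sandwich}.

Suppose instead that $L$ is modular. If $g \in F_i$ and $g' \in F_k$ with $i \neq k$, then $F \cap [0,g \join g']$ has no greatest element. Hence $g \join g' = e$, and $r(g) + r(g') = n$. So all members of $F_i$ have the same rank, which means that $F_i = \{f_i\}$. We may assume that $r(f_1) \leq n/2$. Then $r(f_k) \geq 2$ for $k \neq 1$. If $h$ is a coatom above $f_1$, then $F \meet h$ consists of $m$ nonzero elements, any two of which meet in $0$. This proper minor violates (A).

\smallskip\noindent\emph{Proof of (B).}
Let $e \in F$. We first show that $F$ is upward-closed. If not, there are $f < u$ with $f \in F$ and $u \notin F$. Choose an atom $a \leq f$ and a coatom $h \geq u$. Applying (B) to $[a,e]$ and to $[0,h]$ shows that $a \in F$ and $h \notin F$. By (A) and (A$^*$), the set $F \cap [0,h]$ has a greatest element $x$, and $[a,e] \setminus F$ has a least element $y$. They satisfy $a \leq x < h$ and $a < y \leq h$.

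Suppose that $n \geq 4$. Let $t$ be a coatom of $[a,h]$ with $y \not\leq t$, and let $g \neq h$ be a coatom of $L$ above $t$. Since $g \meet h = t$, we have $y \not\leq g$, and so $g \in F$. By~\eqref{eq:filled}, $t \in F$, and hence $t = x$. So at most one coatom of $[a,h]$ fails to lie above $y$. Such a coatom $t$ exists, because $a$ is the meet of all coatoms of $[a,h]$. Choose $t'$ with $a \leq t' \lessdot t$. The interval $[t',h]$ has at least three middle elements. Any two of them meet in $t'$, so at most one lies above $y$. Thus two coatoms of $[a,h]$ fail to lie above $y$, a contradiction.

Suppose that $n = 3$, so that $x = a$ and $y = h$. There are at least two atoms $b \leq h$ other than $a$. Such an atom is not in $F$, and (B) for $[b,e]$ shows that $F \cap [b,e] = \{e\}$. Hence $b \notin F \meet h$. Now let $g \neq h$ be a coatom above $a$. Then $g \in F$, and by~\eqref{eq:filled}, $F$ contains an atom $a' \neq a$ below $g$. Therefore $F \meet h$ contains $0 = a' \meet h$ and $h = e \meet h$, and omits two atoms. This violates (A$^*$).

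So $F$ is upward-closed. For a maximal chain $C$, let $k(C)$ be the least rank of an element of $C \cap F$. Suppose that $C$ and $C'$ share an element $v \neq 0,e$. Applying (B) to $[0,v]$ if $v \in F$, and to $[v,e]$ otherwise, we get $k(C) = k(C')$. As $L \setminus \{0,e\}$ is connected, $k(C)$ does not depend on $C$. This proves (B).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}

\paragraph{Flips produce extremal families.}
Let $F$ be obtained from $S$ by flipping independent flippable intervals. By (F3), each flip preserves cardinality, so $|F| = |S|$. By Theorem~\ref{thm:BF}, it suffices to show that $F$ shatters no $z \notin S$.

Suppose that $z$ lies in a flipped interval $I = [y,x]$ with parameters $\ell$ and $j$. Then $r(z) - r(y) > j$. By (F1) and independence, every $u \in F$ with $u \geq y$ belongs to $I$ and satisfies $r(u) - r(y) \geq \ell - j$. If $j = 0$ then $u \meet z = z$. If $j = \ell-1$ then $u \meet z = u$. If $I$ is modular then $r(u \meet z) \geq r(u) + r(z) - r(x) > r(y)$. In each case $u \meet z \neq y$, so $z$ is not shattered.

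Suppose that $z$ lies in no flipped interval. Then $z$ is below no member of $S$, and by (F2) it is below no element of a flipped interval. So it is below no member of $F$, and is not shattered.

\paragraph{Extremal families come from flips.}
Let $F$ be extremal. By Theorem~\ref{thm:minors} and Lemma~\ref{lem:main}, its restriction to every interval satisfies (A), (A$^*$) and (B). Call $[y,x]$ \emph{inverted} if $y \notin F$ and $x \in F$. Let $\mathcal{I}$ be the collection of inverted intervals that are maximal under inclusion.

Let $I = [y,x] \in \mathcal{I}$. The set $F \cap [y,e]$ has a greatest element, which equals $x$ by the maximality of $I$. Together with the dual argument, this gives
\begin{equation} \label{eq:inside}
 F \cap [y,e] \subseteq I, \qquad [0,x] \setminus F \subseteq I.
\end{equation}
If also $[y',x'] \in \mathcal{I}$ and $y \leq x'$, then~\eqref{eq:inside} gives $x' \in I$, and then $y' \in I$. By maximality the two intervals coincide. Hence the intervals in $\mathcal{I}$ are independent.

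By (B), $F \cap I$ consists of the top $j+1$ levels of $I$, for some $j$ smaller than the rank of $I$. Form $S$ from $F$ by replacing these with the bottom $j+1$ levels, for every $I \in \mathcal{I}$. Conditions (F1) and (F2) follow from~\eqref{eq:inside} and independence. Condition (F3) follows from Corollary~\ref{cor:modular}, applied to $F \cap I$.

It remains to check that $S$ is downward-closed. Suppose that $u < v$, $u \notin S$ and $v \in S$. If one of $u,v$ lies in some $I \in \mathcal{I}$, then both do, by (F1) and (F2). This is impossible, since $S \cap I$ consists of bottom levels. Otherwise $u \notin F$ and $v \in F$. Then $[u,v]$ is inverted, so it does lie in a member of $\mathcal{I}$, a contradiction. \qed

\subsection{Subspace lattices}

\begin{proof}[Proof of Corollary~\ref{cor:maximum}]
By Theorem~\ref{thm:BF}, the families in question are the extremal families whose set of shattered elements is $S = \{u : r(u) \leq d\}$. Let $[y,x]$ be flippable for $S$, so that $r(y) \leq d < r(x)$. If $x \neq e$ then some element covering $y$ is not below $x$, and (F1) forces $r(y) = d$. Dually, if $y \neq 0$ then (F2) forces $r(x) = d+1$. Since $1 \leq d \leq n-2$, either $[y,x] = L$, or $r(y) = d$ and $r(x) = d+1$. Conversely, all these intervals are flippable. Flipping $L$ gives (a), and flipping independent intervals of the second kind gives (b).
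\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excluded}]
Necessity follows from Theorem~\ref{thm:minors} and Lemma~\ref{lem:rank2}. For sufficiency we use induction on $n$, the cases $n \leq 2$ being Lemma~\ref{lem:rank2}. If $n \geq 3$ then all proper minors of $F$ are extremal by induction. By Lemma~\ref{lem:main}, properties (A), (A$^*$) and (B) hold on every interval, including $L$ itself. The second half of the proof of Theorem~\ref{thm:classification} used nothing else, except to obtain (F3), which is automatic in a modular lattice. So $F$ is obtained by flips, and is therefore extremal.
\end{proof}

Theorem~\ref{thm:excluded} does not extend to all thick lattices. In an affine plane of order at least $3$, let $F$ consist of all lines and the plane itself. Every proper minor of $F$ is extremal. However, $F$ shatters every point and every line, and so is not extremal.

\section{Partial results towards the SSP=RC conjecture} \label{sec:conjecture}

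\begin{lemma} \label{lem:short}
In a ranked RC lattice, $\mu$ is nonzero on every interval of rank at most $3$.
\end{lemma}
\begin{proof}
In rank at most $1$ the value is $\pm 1$. In rank $2$ it is $k-1$, where $k \geq 2$ is the number of middle elements. In rank $3$ it is $-1 + V - E$, where $V$ and $E$ count the vertices and edges of the incidence graph between atoms and coatoms. All degrees in this graph are at least $2$, so $E \geq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{lem:span}(a), it suffices to show that every essential element $z \notin \Str(F)$ satisfies $r(z) = d+1$ and $\mu(0,z) = 0$. Put $n = r(z)$. By Lemma~\ref{lem:span}(b), $F \meet z$ contains all $u \leq z$ with $r(u) \geq n-d$. Since $F \meet z \neq [0,z]$, we have $n \geq d+1$.

Suppose that $n \geq d+2$. Every element shattered by $F \meet z$ is shattered by $F$, so the top $d+1$ levels of $[0,z]$ have VC dimension at most $d$. By Lemma~\ref{lem:rigid}, the dual of $[0,z]$ is geometric. Hence $\mu(y,z) \neq 0$ for all $y \leq z$, and Lemma~\ref{lem:span}(b) shows that $z$ is shattered, a contradiction.

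So $n = d+1$, and $0$ is the only element of $[0,z]$ missing from $F \meet z$. By Lemma~\ref{lem:span}(b), $\mu(0,z) = 0$. The last two assertions of the theorem follow from Lemma~\ref{lem:short}, taking $d = 2$ and $d = 3$.
\end{proof}

\section{Conclusion and open problems} \label{sec:conclusion}

\emph{The SSP=RC conjecture.}
Relative complementation is a self-dual property. By~\eqref{eq:dual}, the conjecture is therefore equivalent to the assertion that both inequalities in~\eqref{eq:sandwich} hold in every RC lattice. It predicts a positive answer to the following question. A discrepancy in either direction would give a counterexample, in $L$ or in $L^\op$.

\begin{question}
Let $L$ be an RC lattice, and suppose that $\Str(F) = \sStr(F)$. Must $|F| = |\Str(F)|$?
\end{question}

Our proof of Theorem~\ref{thm:sandwich} needs a nonvanishing M\"obius function, so the converse is also open in this generality. For ranked lattices, the first case of the conjecture left open by Theorem~\ref{thm:low} is VC dimension $3$.

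\begin{question}
Can the second term in Theorem~\ref{thm:low} be removed when $d = 3$?
\end{question}

\emph{Lattices that are not thick.}
The partition lattice has intervals of rank $2$ with two middle elements and others with three. It thus lies between the Boolean case and the setting of Theorem~\ref{thm:classification}.

\begin{question}
What are the extremal families of the partition lattice?
\end{question}

\end{document}
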